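\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Smoothed Analysis of the Branch-and-Bound Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branch-and-bound is the standard method for mixed-integer programming. Experience says that its search tree is small when the relaxation is tight. In the worst case, however, the tree can be exponential for an arbitrarily small integrality gap, and the known probabilistic bounds are confined to random programs with few or specially structured constraints.

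We analyze branch-and-bound when only the objective is perturbed. For $N$ binary variables, costs with densities bounded by~$\phi$, and an additive integrality gap of at most~$\Gamma$, the expected tree size is at most $(2N+1)\exp(\sqrt{8\phi N\Gamma})$. This holds for arbitrary constraints, regardless of their number, and for every branching rule. The exponent is optimal up to a constant factor, unconditionally for branch-and-bound and, under the randomized Exponential Time Hypothesis, for all algorithms. The proof also yields a sharp counting version of the isolation lemma. As an application, we show that the smoothed tree size for fixed-charge flow problems with $n$ nodes and $m \ge 100n$ edges is $2^{\Theta(\sqrt{mn\phi})}$ for $2\le\phi\le m/n$.
\end{abstract}

\section{Introduction}

The branch-and-bound algorithm of Land and Doig~\cite{LD60} and Dakin~\cite{Dak65} is the core of today's solvers for mixed-integer programs. Much of the effort in modeling such programs goes into reducing the \emph{integrality gap}, the difference between the optimal value and the value of the relaxation, in the expectation that a small gap leads to a small search tree. Worst-case analysis does not support this expectation. Jeroslow~\cite{Jer74} found trivial programs with exponential trees, and Cheng and Basu~\cite{CB26} showed that two relaxations that both close almost the entire gap can have exponentially different tree sizes.

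Positive results are known for random programs. Lueker~\cite{Lue82} and Dyer and Frieze~\cite{DF89} proved that random packing programs with $N$ variables and a constant number of constraints have a gap of order at most $\log^2 N/N$. Dey, Dubey, and Molinaro~\cite{DDM21} deduced that branch-and-bound solves these programs in polynomial time with good probability. The most general result of this kind is due to Borst, Dadush, Huiberts, and Tiwari~\cite{BDHT}. They consider $r$ constraints and assume that the columns, including the objective coefficients, are independent logconcave vectors with identity covariance. If the gap is at most~$\Gamma$, then with good probability the tree has size
\begin{equation}\label{eq:old}
  N^{O(r)}\cdot\exp\bigl(\sqrt{8N\Gamma}\bigr)\,.
\end{equation}
As Borst, Dadush, and Mikulincer~\cite{BDM} point out, the first factor essentially restricts this bound to a constant number of constraints. Dey, Molinaro, and Xu~\cite{DMX26} avoid it for random two-stage packing programs by using their block structure. Typical combinatorial programs have many constraints, none of which is random, and these results do not apply to them.

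Smoothed analysis, due to Spielman and Teng~\cite{ST04}, considers adversarial instances that are subject to a little random noise. Noise in the constraints destroys their combinatorial meaning, and it does not prevent exponential trees either~\cite{DDM23}. Noise in the objective leaves the feasible set intact. Brunsch, Cornelissen, Manthey, R\"oglin, and R\"osner~\cite{BCMRR} showed that such noise suffices to make the Successive Shortest Path algorithm for minimum-cost flows polynomial, and they asked for which linear programs it is enough to perturb the objective. We answer the counterpart of their question for integer programs: for \emph{every} bounded mixed-integer program, perturbing the objective is enough to make the gap control the size of the search tree.

We use the input model of Beier and V\"ocking~\cite{BV04}, as in~\cite{BCMRR}. An adversary chooses all constraints and the costs of all continuous variables. For each integer variable $x_i\in\{0,\ldots,U_i\}$ the adversary chooses a density $\RR\to[0,\phi]$, and the costs~$c_i$ are drawn independently from these densities. Gaussian noise of standard deviation~$\sigma$ corresponds to $\phi=1/(\sqrt{2\pi}\sigma)$. We set $N=\sum_i U_i$, which for binary programs is the number of binary variables. For $\Gamma\ge0$ let
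\begin{equation}\label{eq:Lambda}
  \Lambda(\Gamma)=\sum_{k=0}^{N}\binom Nk\frac{(2\phi\Gamma)^k}{k!}
  \le\sum_{k\ge0}\left(\frac{(2\phi N\Gamma)^{k/2}}{k!}\right)^2
  \le\exp\bigl(\sqrt{8\phi N\Gamma}\bigr)\,.
\end{equation}

\begin{theorem}\label{thm:upper}
Consider branch-and-bound with best-bound node selection and an arbitrary branching rule.
\begin{enumerate}
\item[(a)] For every $\Gamma\ge0$, the expected number of nodes generated until the algorithm terminates or has proved that the gap exceeds~$\Gamma$ is at most
\[
  (2N+1)\,\Lambda(\Gamma)\le(2N+1)\exp\bigl(\sqrt{8\phi N\Gamma}\bigr)\,.
\]
\item[(b)] For every $\delta\in(0,1)$, with probability at least $1-\delta$ the complete tree has at most $(2N+1)(t+2)^2e^{t+1}/\delta$ nodes, where $t=\sqrt{8\phi N\cdot\gap}$ and $\gap$ is the integrality gap of the perturbed instance.
\end{enumerate}
\end{theorem}

Thus a gap of $O(\log^2N/(\phi N))$ always leads to a polynomial tree, and a gap of $o(N/\phi)$ to a subexponential one. The constraints enter only through the gap. There may be exponentially many of them, and they need not be linear. The branching rule may inspect the costs, and it may even try to make the tree large. If the objective is independent of the constraints, as in the uniform and Gaussian models, then Theorem~\ref{thm:upper} gives~\eqref{eq:old} with $2N+1$ in place of $N^{O(r)}$.

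The next theorem shows that the order of the exponent is correct, and that for $\Gamma\le1/(2\phi)$ our bound is exact up to the factor $2N+1$.

\begin{theorem}\label{thm:lower}
For all $N$ and $\phi,\Gamma>0$ there are a mixed-integer linear program with $N$ binary variables and $O(N)$ continuous variables and constraints, and cost densities bounded by~$\phi$, such that the gap is always at most~$\Gamma$ and the following holds for all branching and node selection rules, even if general disjunctions are allowed.
\begin{enumerate}
\item[(a)] If $\Gamma\le1/(2\phi)$, then the expected number of leaves is at least $\Lambda(\Gamma)$.
\item[(b)] If $\Gamma\le N/\phi$ and $k=\lfloor\sqrt{\phi N\Gamma}/2\rfloor$, then there are at least $2^k$ leaves with probability at least $1-e^{-k/4}$.
\end{enumerate}
\end{theorem}

Other algorithms are unlikely to do better. The randomized Exponential Time Hypothesis (ETH, see~\cite{IP01}) asserts that, for some $\varepsilon>0$, no bounded-error algorithm decides 3-SAT with $k$ variables in time $O(2^{\varepsilon k})$.

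\begin{theorem}\label{thm:eth}
Fix $\alpha\in(-1,1)$. Consider mixed-integer linear programs of polynomial size with $N$ binary variables whose costs are uniform on $[0,1]$ and whose gap is always at most $\Gamma=N^\alpha$. Under the randomized ETH, no algorithm solves all of them in expected time $2^{o(\sqrt{N\Gamma})}$.
\end{theorem}

Finally, we return to network flows. Charging a fixed price for every edge that is used makes the minimum-cost flow problem NP-hard. The quantity $mn\phi$, which bounds the order of the number of augmentations in~\cite{BCMRR}, also governs this problem.

\begin{theorem}\label{thm:flow}
For fixed-charge flow problems with $n$ nodes, $m$ edges, and charges drawn from densities $[0,1]\to[0,\phi]$, best-bound branch-and-bound generates at most $(2m+1)\exp(\sqrt{8mn\phi})$ nodes in expectation. Conversely, for $100n\le m\le n^2$ and $2\le\phi\le m/n$ there is an instance with $O(n)$ nodes and $O(m)$ edges on which, with probability at least $1-e^{-n/16}$, every run of the algorithm produces at least $2^{\sqrt{mn\phi}/160}$ leaves.
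\end{theorem}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:lower} and~\ref{thm:eth} in Section~\ref{sec:lower}. Section~\ref{sec:flow} treats fixed-charge flows and ends with open questions.

\subsection{The Mixed-Integer Programming Problem}

Let $B=[0,U_1]\times\cdots\times[0,U_p]$ for positive integers~$U_i$, and let $h\colon B\to\RR\cup\{\infty\}$ be lower semicontinuous and finite at some integer point. We study the problem
\[
  \text{minimize}\quad F_c(x)=c^Tx+h(x)\quad\text{subject to}\quad x\in B\cap\ZZ^p\,.
\]
The function~$h$ is chosen by the adversary and does not depend on~$c$. It represents the constraints and the continuous variables. For a mixed-integer linear program with a bounded relaxation, $h(x)=\min\{d^Ty : Ax+A'y\le b\}$, which is $\infty$ if no such~$y$ exists. Semidefinite and other nonlinear relaxations are described in the same way. Maximization problems are covered by changing signs.

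\subsection{The Branch-and-Bound Algorithm}

A \emph{box} is a nonempty product $Q\subseteq B$ of closed intervals with integer endpoints. We write $\val(Q)$ for the minimum of~$F_c$ over~$Q$ and $\opt(Q)$ for the minimum over $Q\cap\ZZ^p$. Then $\gap=\opt(B)-\val(B)$.

A \emph{split} is a pair $(i,\ell)$ with $\ell\in\{0,\ldots,U_i-1\}$, so there are $N$ splits. Its \emph{lower side} is $\{x: x_i\le\ell\}$ and its \emph{upper side} is $\{x : x_i\ge\ell+1\}$. If a box~$Q$ meets both sides, then we can \emph{branch} on the split. This creates two \emph{children}, the intersections of~$Q$ with the two sides.

\begin{algorithm}[ht]
\caption{Branch-and-bound.}\label{alg:bb}
\begin{algorithmic}[1]
\STATE set $L=\{B\}$, and let $z$ be the value of a known integer solution or $\infty$
\WHILE{$L\ne\emptyset$}
  \STATE select a box $Q$ and remove it from $L$
  \IF{$\val(Q)<z$}
    \STATE let $x$ be a minimizer of $F_c$ over $Q$
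    \STATE \textbf{if} $x$ is integral \textbf{then} store $x$ and set $z=\val(Q)$
    \STATE \textbf{else} branch on a split and add both children of $Q$ to $L$
  \ENDIF
\ENDWHILE
\STATE output the solution of value $z$
\end{algorithmic}
\end{algorithm}

The \emph{node selection rule} chooses~$Q$ in Algorithm~\ref{alg:bb}, and the \emph{branching rule} chooses the split. \emph{Best-bound} selection takes a box with the smallest value $\val(Q)$. The generated boxes form a binary tree with the following standard properties.

\begin{lemma}\label{lem:basic}
Every leaf~$Q$ of the final tree satisfies $\val(Q)\ge\opt(B)$. With best-bound selection, every inner node~$Q$ satisfies $\val(Q)\le\opt(B)$.
\end{lemma}

\begin{proof}
After a leaf~$Q$ has been processed, we have $\val(Q)\ge z\ge\opt(B)$. Now consider the moment at which an inner node~$Q$ is selected. If $z=\opt(B)$, then $\val(Q)<\opt(B)$. If $z>\opt(B)$, then a fixed optimal solution still lies in a box $Q'\in L$, because processing a box that contains it leads either to a branching or to $z=\opt(B)$. Hence $\val(Q)\le\val(Q')\le\opt(B)$.
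\end{proof}

\subsection{A Connection to the Isolation Lemma}

By the isolation lemma of Mulmuley, Vazirani, and Vazirani~\cite{MVV87}, random costs are likely to make the optimum of any binary problem unique. Beier and V\"ocking~\cite{BV06} showed that a second solution lies within~$\Gamma$ of the optimum with probability at most $2\phi N\Gamma$. This is the term $k=1$ in~\eqref{eq:Lambda}, and it gives no information once $\Gamma\ge1/(2\phi N)$. Our analysis counts the near-optimal solutions for every~$\Gamma$.

\begin{theorem}\label{thm:count}
The expected number of integer points~$x$ with $F_c(x)\le\opt(B)+\Gamma$ is at most $\Lambda(\Gamma)$. For $\Gamma\le1/(2\phi)$, equality holds for the unconstrained problem on $\{0,1\}^N$ with costs uniform on $[-\frac1{2\phi},\frac1{2\phi}]$.
\end{theorem}

For the unconstrained problem this count is elementary, and it appears in the analysis of random knapsack problems~\cite{GMS84} and behind~\eqref{eq:old}. The point of Theorem~\ref{thm:count} is that constraints cannot increase it. The same analysis turns approximation algorithms into exact ones.

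\begin{corollary}\label{cor:approx}
Suppose that an algorithm, given a box~$Q$, returns an integer point of~$Q$ of value at most $\opt(Q)+\Gamma$, or correctly reports $\opt(Q)=\infty$. Then an optimal solution can be found with at most $(2N+1)\Lambda(\Gamma)$ calls in expectation.
\end{corollary}

For $\Gamma=1/(\phi N)$ these are $O(N)$ calls. This case corresponds to the known fact that pseudo-polynomial algorithms yield smoothed polynomial ones~\cite{BV06,RT09}. At the other end of the range, for constant~$\phi$, a polynomial-time approximation with additive error $o(N)$ gives an exact algorithm with expected running time $2^{o(N)}$ times a polynomial.

\section{Terminology and Notation}

A \emph{branching tree} is any tree obtained from the root~$B$ by repeated branching. It is a \emph{$\Gamma$-tree} if every inner node~$Q$ satisfies $\val(Q)\le\val(B)+\Gamma$. Equivalently, every inner node meets the set
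\[
  K_c(\Gamma)=\{x\in B : F_c(x)\le\val(B)+\Gamma\}
\]
of near-optimal points of the relaxation.

\begin{definition}
A set $K\subseteq B$ \emph{shatters} a set~$T$ of splits if, for every choice of one side of each split in~$T$, some point of~$K$ lies on all chosen sides. We denote the number of sets shattered by~$K$ by $\sh(K)$.
\end{definition}

The empty set is shattered exactly if $K\ne\emptyset$. A shattered set contains at most one split per variable, because $x_i\le\ell$ and $x_i\ge\ell'+1$ are incompatible for $\ell<\ell'$. Note that a fractional point may lie on neither side of a split.

We use two standard inequalities. The Brunn--Minkowski inequality states that $\vol(X+Y)^{1/k}\ge\vol(X)^{1/k}+\vol(Y)^{1/k}$ for nonempty compact sets $X,Y\subseteq\RR^k$. By the Chernoff bound, a binomial random variable with mean~$\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

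\section{Outline of Our Approach}

By Lemma~\ref{lem:basic}, it suffices to bound the size of $\Gamma$-trees. The difficulty is that the tree depends on the costs in an arbitrary way. Conditioned on the path to a node, the costs may have no useful randomness left. The proofs in~\cite{DDM21,BDHT} describe the nodes by reduced costs. They have to account for all possible dual solutions and sets of fractional variables, which causes the factor $N^{O(r)}$.

We do not use duality. Our first step is deterministic: no branching tree has more than $\sh(K)$ leaves that meet a given set~$K$. This replaces the tree by the number $\sh(K_c(\Gamma))$, in which the branching rule no longer appears.

The second step bounds the probability that a fixed set~$T$ of $k$ splits is shattered. As in~\cite{BV06,BCMRR}, we defer some of the random decisions, but we defer $k$ costs instead of one. If $T$ is shattered, then all $2^k$ choices of sides are nearly tied. Changing the $k$ costs by a vector~$\Delta$ favors one choice over the opposite one by at least $\|\Delta\|_1$. Hence the cost vectors for which $T$ is shattered form a set of $\ell_1$-diameter at most $2\Gamma$. Such a set has volume at most $(2\Gamma)^k/k!$, and summing over~$T$ gives $\Lambda(\Gamma)$. The factor $1/k!$ is the reason for the square root in the exponent.

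\section{Proof of the Upper Bound}\label{sec:upper}

The first lemma uses the induction behind Pajor's form of the Sauer--Shelah lemma~\cite{Paj85}. Versions of this induction for real-valued and for partially defined functions appear in~\cite{RV06} and~\cite{AHHM21}.

\begin{lemma}\label{lem:pajor}
For every $K\subseteq B$ and every branching tree, at most $\sh(K)$ leaves meet~$K$.
\end{lemma}

\begin{proof}
Consider a node~$Q$ whose children $Q^-$ and $Q^+$ arise from the split~$s$. Let $\mathcal S^-$ and $\mathcal S^+$ be the families of sets shattered by $K\cap Q^-$ and $K\cap Q^+$. Each child misses one side of~$s$, so no member of these families contains~$s$. The set $K\cap Q$ shatters every $T\in\mathcal S^-\cup\mathcal S^+$. It also shatters $T\cup\{s\}$ for every $T\in\mathcal S^-\cap\mathcal S^+$. Therefore
\[
  \sh(K\cap Q)\ge|\mathcal S^-\cup\mathcal S^+|+|\mathcal S^-\cap\mathcal S^+|
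  =\sh(K\cap Q^-)+\sh(K\cap Q^+)\,.
\]
By induction, $\sh(K)$ is at least the sum of $\sh(K\cap Q)$ over all leaves~$Q$. Every leaf that meets~$K$ contributes at least~$1$.
\end{proof}

\begin{example}
The set $K=\{x\in[0,1]^2 : x_1+x_2\le3/2\}$ shatters the empty set and each of the two splits, but not both splits together. Hence $\sh(K)=3$, and indeed three leaves of the complete tree meet~$K$.
\end{example}

\begin{corollary}\label{cor:size}
Every $\Gamma$-tree has at most $(2N+1)\sh(K_c(\Gamma))$ nodes.
\end{corollary}

\begin{proof}
Let $S=\sh(K_c(\Gamma))\ge1$. Call an inner node \emph{lowest} if both its children are leaves. Deleting the children of all lowest inner nodes gives a branching tree in which these nodes are leaves. They all meet $K_c(\Gamma)$, so by Lemma~\ref{lem:pajor} there are at most~$S$ of them.

The sum of the side lengths of a box equals~$N$ at the root, drops by at least~$1$ from parent to child, and is at least~$1$ at an inner node. So the path from the root to a lowest inner node has at most $N$ nodes. These paths cover all inner nodes. Hence there are at most $NS$ inner nodes and at most $2NS+1$ nodes in total.
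\end{proof}

We now turn to the probability that a given set is shattered.

\begin{lemma}\label{lem:diameter}
Let $T=\{(i,\ell_i) : i\in I\}$, and let $c$ and $c'$ be cost vectors that agree outside~$I$. If both $K_c(\Gamma)$ and $K_{c'}(\Gamma)$ shatter~$T$, then $\|c'-c\|_1\le2\Gamma$.
\end{lemma}

\begin{proof}
Let $\Delta=c'-c$. There are points $x\in K_c(\Gamma)$ and $x'\in K_{c'}(\Gamma)$ such that, for all $i\in I$,
\begin{align*}
  x_i&\le\ell_i & &\text{and} & x'_i&\ge\ell_i+1 & &\text{if }\Delta_i\ge0\,,\\
  x_i&\ge\ell_i+1 & &\text{and} & x'_i&\le\ell_i & &\text{if }\Delta_i<0\,.
\end{align*}
In both cases $\Delta_i(x'_i-x_i)\ge|\Delta_i|$, so $\Delta^T(x'-x)\ge\|\Delta\|_1$. Since both points are near-optimal, $h(x)$ and $h(x')$ are finite and
\[
  F_c(x)-F_c(x')\le\Gamma\,,\qquad F_{c'}(x')-F_{c'}(x)\le\Gamma\,.
\]
When we add these inequalities, the terms involving~$h$ cancel and $\Delta^T(x'-x)\le2\Gamma$ remains.
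\end{proof}

\begin{lemma}\label{lem:prob}
A fixed set~$T$ of $k$ splits is shattered by $K_c(\Gamma)$ with probability at most $(2\phi\Gamma)^k/k!$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and that the splits belong to a set~$I$ of $k$ distinct variables. Fix all costs outside~$I$. Let $X\subseteq\RR^I$ be the set of values of the remaining costs for which $T$ is shattered, and assume $X\neq\emptyset$.

The set~$X$ is defined by the inequalities $\val(Q)\le\val(B)+\Gamma$ for the $2^k$ boxes~$Q$ given by the choices of sides. As a function of~$c$, each $\val(Q)$ is Lipschitz continuous or identically~$\infty$. Thus $X$ is closed. By Lemma~\ref{lem:diameter}, $X$ is bounded and $X+(-X)$ lies in the $\ell_1$-ball of radius~$2\Gamma$, whose volume is $(4\Gamma)^k/k!$. The Brunn--Minkowski inequality yields
\[
  2^k\vol(X)\le\vol\bigl(X+(-X)\bigr)\le\frac{(4\Gamma)^k}{k!}\,.
\]
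The costs in~$I$ are independent of the fixed ones and have a joint density of at most~$\phi^k$. So they fall into~$X$ with probability at most $\phi^k(2\Gamma)^k/k!$.
\end{proof}

Summing over all sets of splits gives the following.

\begin{corollary}\label{cor:expect}
For every $\Gamma\ge0$ we have $\Ex{\sh(K_c(\Gamma))}\le\Lambda(\Gamma)$. Consequently, the expected size of the largest $\Gamma$-tree is at most $(2N+1)\Lambda(\Gamma)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For~(a), stop the algorithm when it is about to branch at a box~$Q$ with $\val(Q)>\val(B)+\Gamma$. By Lemma~\ref{lem:basic}, this event proves $\gap>\Gamma$. The tree generated before it, or the complete tree if it never occurs, is a $\Gamma$-tree. Now apply Corollary~\ref{cor:expect} and~\eqref{eq:Lambda}.

For~(b), let $\Gamma_j=j^2/(8\phi N)$ for $j=1,2,\ldots$, so that $\Lambda(\Gamma_j)\le e^j$. By Markov's inequality and $\sum_j\frac1{j(j+1)}=1$, with probability at least $1-\delta$ we have
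\[
  \sh(K_c(\Gamma_j))\le j(j+1)e^j/\delta\qquad\text{for all }j\,.
\]
For $j=\lfloor t\rfloor+1$ we have $\Gamma_j\ge\gap$, so the complete tree is a $\Gamma_j$-tree. The claim follows from Corollary~\ref{cor:size} and $j\le t+1$.
\end{proof}

Since only the notion of a $\Gamma$-tree was used, the analysis covers common variants of the algorithm. If it starts with a solution of value at most $\val(B)+\Gamma$, then it builds a $\Gamma$-tree under \emph{every} node selection rule, including depth-first search. If cutting planes replace $\val(Q)$ by any bound between $\val(Q)$ and $\opt(Q)$, then the second claim of Lemma~\ref{lem:basic} keeps its proof, and Theorem~\ref{thm:upper} remains valid with the gap of the original relaxation.

For the two remaining statements of this section, let $\bar h$ agree with~$h$ on integer points and be $\infty$ elsewhere. This function is lower semicontinuous, and for it $\val(Q)=\opt(Q)$ holds for all boxes.

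\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $\bar h$, the set $K_c(\Gamma)$ consists of the points to be counted. Lemma~\ref{lem:pajor}, applied to a tree whose leaves are single points, gives $|K_c(\Gamma)|\le\sh(K_c(\Gamma))$. So the upper bound follows from Corollary~\ref{cor:expect}.

In the unconstrained problem, the point that differs from the optimum in the coordinates~$I$ is worse by $\sum_{i\in I}|c_i|$. The values $|c_i|$ are independent and have density $2\phi$ on $[0,\frac1{2\phi}]$. For $\Gamma\le\frac1{2\phi}$ and $|I|=k$, their sum is therefore at most~$\Gamma$ with probability exactly $(2\phi\Gamma)^k/k!$. Summing over~$I$ gives $\Lambda(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
We grow a branching tree and call the algorithm once per node. The \emph{key} of a box is $\infty$ if it is infeasible, its exact value if it is a single point, and the returned value minus~$\Gamma$ otherwise. The key of~$Q$ lies between $\opt(Q)-\Gamma$ and $\opt(Q)$. In each step we take a leaf~$Q$ with the smallest key, which is at most $\opt(B)$. If $Q$ is a single point, then it is optimal and we stop. Otherwise we branch, and in this case $\opt(Q)\le\opt(B)+\Gamma$. The result is a $\Gamma$-tree for~$\bar h$, so Corollary~\ref{cor:expect} applies.
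\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

Both constructions contain a penalty that the relaxation can avoid. In the first one, every integer point has to pay it. In the second one, an integer point avoids it exactly if it satisfies a given formula.

\paragraph{Construction for branch-and-bound.}
Let the costs be uniform on $[-\frac1{2\phi},\frac1{2\phi}]$. We minimize $c^Tx+\Gamma y_0$ over $x\in\{0,1\}^N$ and $y_0,\ldots,y_N\ge0$ subject to
\[
  y_0+2\sum_{i=1}^Ny_i\ge1\qquad\text{and}\qquad y_i\le x_i\,,\quad y_i\le1-x_i\quad\text{for } i=1,\ldots,N\,.
\]
In our notation,
\[
  h(x)=\Gamma\cdot\max\Bigl\{0,\;1-2\sum_{i}\min\{x_i,1-x_i\}\Bigr\}\,.
\]
This function is nonnegative, equals~$\Gamma$ at all integer points, and vanishes whenever some coordinate equals~$1/2$. Let $\mu$ be the minimum of $c^Tx$ over the cube. Then $\opt(B)=\mu+\Gamma$ and $\val(B)\ge\mu$, so the gap is at most~$\Gamma$.

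We also allow branching on general disjunctions $\pi^Tx\le\pi_0$ or $\pi^Tx\ge\pi_0+1$ with integral $\pi$ and~$\pi_0$. The leaves of the final tree are then polytopes~$Q$ that cover $\{0,1\}^N$ and satisfy $\val(Q)\ge\opt(B)$. The following midpoint argument is adapted from the lower bound for the cross-polytope in~\cite{DDM23}.

\begin{lemma}\label{lem:midpoint}
The number of leaves is at least the number of sets $I\subseteq\{1,\ldots,N\}$ with $\sum_{i\in I}|c_i|<\Gamma$.
\end{lemma}

\begin{proof}
These sets correspond to the points $x\in\{0,1\}^N$ with $c^Tx<\mu+\Gamma$. A leaf~$Q$ that contains two such points also contains their midpoint, at which $h$ vanishes. This gives $\val(Q)<\mu+\Gamma=\opt(B)$, which is impossible.
\end{proof}

For the unperturbed costs $c=0$, the lemma gives $2^N$ leaves however small~$\Gamma$ is. So Theorem~\ref{thm:upper} has no worst-case analogue.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
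Part~(a) follows from Lemma~\ref{lem:midpoint} and the computation in the proof of Theorem~\ref{thm:count}, since no sum equals~$\Gamma$ with positive probability.

In~(b) we have $k\le N/2$, and we may assume $k\ge1$. The number of indices with $|c_i|\le k/(\phi N)$ is binomial with mean~$2k$, so it is at least~$k$ with probability at least $1-e^{-k/4}$. Each of the $2^k$ subsets of $k$ such indices has a sum of at most $k^2/(\phi N)\le\Gamma/4$. Lemma~\ref{lem:midpoint} completes the proof.
\end{proof}

\paragraph{Construction for arbitrary algorithms.}
Take a 3-CNF formula with $k$ variables, and set
\[
  N=\bigl\lceil(8k^2)^{1/(1+\alpha)}\bigr\rceil\,,\qquad q=\lfloor N/(2k)\rfloor\,,\qquad\gamma=8k^2/N\,.
\]
Then $N\ge2k$ is polynomial in~$k$, and for $\Gamma=N^\alpha$ we have $\gamma\le\Gamma$ and $\sqrt{N\Gamma}=O(k)$. Each of the $2k$ literals receives $q$ binary variables, and the remaining binary variables are constrained to be~$0$. The \emph{value} of a literal is the sum of its variables. We require that the values of two complementary literals add up to~$1$. There is one continuous variable $y\ge0$ with cost~$\gamma$. For every clause, we require that $y$ and the values of its literals add up to at least~$1$. Thus a feasible integer point encodes a truth assignment. It pays the penalty~$\gamma$ if this assignment violates a clause, and no penalty otherwise.

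\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Select the cheapest of the $2q$ variables of each pair of complementary literals. Their total cost is at most $\val(B)$, and together with $y=1$ they form a feasible solution. Hence the gap is at most $\gamma\le\Gamma$.

Suppose that the formula has a satisfying assignment, and fix one. Selecting the cheapest variable of each true literal has expected cost $k/(q+1)\le2k^2/N=\gamma/4$. With probability at least $3/4$ this cost is less than~$\gamma$, and then every optimal solution encodes a satisfying assignment.

Now assume that an algorithm has expected running time $2^{o(\sqrt{N\Gamma})}=2^{o(k)}$, and fix $\varepsilon>0$. We run it for $2^{\varepsilon k}$ steps, generate the binary digits of the costs by coin tosses when they are read, and accept if it returns a satisfying assignment. For large~$k$ it finishes in time with probability at least $11/12$. So we accept satisfiable formulas with probability at least $2/3$ and never accept unsatisfiable ones. As $\varepsilon$ was arbitrary, this contradicts the randomized ETH.
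\end{proof}

\section{Smoothed Analysis of Fixed-Charge Flows}\label{sec:flow}

Consider a directed graph with $n$ nodes and $m$ edges, with real capacities $u_e>0$, real unit costs~$d_e$, and real supplies and demands that admit a feasible flow. All of these are chosen by the adversary. In the \emph{fixed-charge flow problem} an edge can carry flow only if it is opened, which costs $c_e\in[0,1]$. With a binary variable~$x_e$ for each edge, $h(x)$ is the minimum of $\sum_ed_ef_e$ over all flows~$f$ that meet the supplies and demands and satisfy $0\le f_e\le u_ex_e$. Only the charges~$c_e$ are random. The relaxation at every node of the tree is a minimum-cost flow problem.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:flow}]
In the relaxation at the root it is optimal to set $x_e=f_e/u_e$. What remains is a minimum-cost flow problem with unit costs $d_e+c_e/u_e$. In an optimal basic flow, the edges with $0<f_e<u_e$ form a forest. Opening these edges completely adds less than~$n$ to the cost. Hence the gap is always less than~$n$, and we apply Theorem~\ref{thm:upper}(a) with $N=m$ and $\Gamma=n$.
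\end{proof}

If the algorithm starts from this rounded solution, then the bound holds for every node selection rule.

\paragraph{Construction of the network.}
For the lower bound we combine $n$ parity obstructions of the kind used by Jeroslow~\cite{Jer74}. Let $q=\lceil m/n\rceil$ and $k=\lfloor\sqrt{q\phi}/10\rfloor$. The assumptions of Theorem~\ref{thm:flow} give $100\le q\le n$ and $2\le\phi\le q$. Hence $1\le k\le q/10$ and $k\ge\sqrt{q\phi}/20$.

The network has nodes $a_1,\ldots,a_q$ with demand~$1$, nodes $w_1,\ldots,w_n$ with demand $k+1/2$, and a source~$s$ that supplies the total demand. It contains all edges $(s,a_j)$, with capacity $n+1$, and all edges $(a_j,w_i)$, with capacity~$1$. The unit costs are~$0$, and the charges are uniform on $[\beta,1]$ for $\beta=1-1/\phi\ge1/2$.

Every feasible integer solution opens all edges that leave~$s$. Once they are open, a point~$x$ is feasible exactly if, for every~$i$, the variables of the edges into~$w_i$ add up to at least $k+1/2$. So an optimal integer solution opens the $k+1$ cheapest edges into~$w_i$. We denote their total charge by $O_i$, which is at least $(k+1)\beta$.

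Call an edge \emph{cheap} if its charge is at most $\beta+1/(16k)$. Call $w_i$ \emph{good} if at least $2k+1$ cheap edges enter it.

\begin{lemma}\label{lem:good}
If $g$ nodes are good, then every run of Algorithm~\ref{alg:bb} produces at least $2^{kg/2}$ leaves.
\end{lemma}

\begin{proof}
For each good node~$w_i$ fix a set~$W_i$ of $2k+1$ cheap edges into it. Opening any $k+1$ edges of~$W_i$ costs at most $(k+1)\beta+(k+1)/(16k)\le O_i+1/8$. Opening one of them only halfway still meets the demand and saves at least $1/4$, so it costs at most $O_i-1/8$.

We walk from the root of the final tree to a leaf. At a branching on~$x_e$ we choose the child as follows.
\begin{itemize}
\item If $e$ leaves~$s$, we set $x_e=1$.
\item If $e$ enters a node~$w_i$ that is not good, we follow a fixed optimal solution.
\item If $e$ enters a good node~$w_i$ and $e\notin W_i$, we set $x_e=0$.
\item If $e\in W_i$ and fewer than $k$ edges of~$W_i$ have been fixed, we toss a fair coin. When the $k$-th edge has been fixed, we call $w_i$ \emph{settled} and take the lexicographically first set of $k+1$ edges of~$W_i$ that contains all edges fixed to~$1$ and none fixed to~$0$. From then on, we set $x_e=1$ for $e\in W_i$ exactly if $e$ belongs to this set.
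\end{itemize}
Such a set of $k+1$ edges exists as long as at most $k$ of the $2k+1$ edges are fixed, and it contains an edge that is not fixed.

Suppose that the walk ends in the leaf~$Q$ with $g'$ settled nodes. Within~$Q$ we can serve every settled node at cost at most $O_i+1/8$, every other good node at cost at most $O_i-1/8$, and every remaining node~$w_i$ at cost~$O_i$. Thus
\[
  \val(Q)\le\opt(B)+g'/8-(g-g')/8\,,
\]
and Lemma~\ref{lem:basic} implies $g'\ge g/2$. So every walk tosses at least $kg/2$ coins. The leaf determines their outcomes, and hence no leaf is reached with probability greater than $2^{-kg/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:flow}]
The number of cheap edges into~$w_i$ is binomial with mean $\min\{q,q\phi/(16k)\}\ge6k$. It is therefore at least $3k\ge2k+1$ with probability at least $1-e^{-3/4}>1/2$. These events are independent for different~$i$, so with probability at least $1-e^{-n/16}$ there are at least $n/4$ good nodes. Lemma~\ref{lem:good} then gives at least $2^{kn/8}\ge2^{\sqrt{mn\phi}/160}$ leaves.
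\end{proof}

Any other rounding argument can be combined with Theorem~\ref{thm:upper} in the same way. For example, consider the generalized assignment problem, in which each of $n$ jobs may be placed on one of $r$ machines of limited capacity, with arbitrary nonnegative sizes and random profits in $[0,1]$. It has $n+r$ constraints, so a bound of the form~\eqref{eq:old} would be no better than enumeration. At a vertex of the relaxation, the number of fractional variables is at most $r$ plus the number of tight job constraints that contain one. Each such constraint contains at least two. Hence at most $r$ jobs are assigned fractionally, and dropping them shows that the gap is at most~$r$. The expected tree size is thus at most $(2nr+1)\exp(r\sqrt{8\phi n})$.

Several questions remain open. Our lower bounds concern binary variables. For general integer variables the upper bound depends on the ranges~$U_i$, and it would be interesting to remove this dependence for integer flows with side constraints, as~\cite{BCMRR} needs no bound on the capacities. Our upper bound also does not cover branching on general disjunctions. Finally, we count the relaxations that are solved and not the pivots spent on each of them. The original question of~\cite{BCMRR}, for which linear programs a perturbed objective makes the shadow vertex method polynomial, is not settled by our results.

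\end{document}
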